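\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\title{A short proof of non-explosion for the stochastic reaction-diffusion equation with superlinear reaction term and superlinear multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Salins' theorem that a stochastic reaction-diffusion equation on a bounded domain has a global solution when its coefficients obey an Osgood-type growth condition. One stopping time and one moment estimate show that, with high probability, the solution stays below the solution of an ordinary differential equation.
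\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}\label{eq:SPDE}
\begin{cases}
\frac{\partial u}{\partial t}(t,x)=\A u(t,x)+f(u(t,x))+\sigma(u(t,x))\dot w(t,x), & x\in D,\\
u(t,x)=0, & x\in\partial D,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $D\subset\R^d$ is a bounded domain, $\A$ is elliptic, and the Gaussian noise $\dot w$ is white in time. The coefficients $f$ and $\sigma$ may be superlinear, so explosion in finite time has to be ruled out.

For additive noise, Fern\'andez Bonder and Groisman \cite{bg} and Foondun and Nualart \cite{fn} showed that explosion is governed by Osgood's integral test, as it is for an ordinary differential equation (ODE). Dalang, Khoshnevisan, and Zhang \cite{dkz} obtained global solutions for space-time white noise on an interval when $f=O(|u|\log|u|)$ and $\sigma=o(|u|(\log|u|)^{1/4})$. Salins \cite{s} then proved global existence whenever
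\begin{equation}\label{eq:intro-growth}
|f(u)|\le h(|u|),\qquad |\sigma(u)|\le |u|^{1-\gamma}h(|u|)^\gamma\ \text{ for }|u|>1,
\end{equation}
where $h$ is increasing, $\int^\infty dr/h(r)=+\infty$, and $\gamma<\frac{1-\eta}{2}$. The number $\eta\in[0,1)$ measures the roughness of the noise. The proof in \cite{s}, which is related to an argument of Mueller \cite{m}, bounds from below the time needed to pass from each level $3^n$ to the next. The later proofs in \cite{cfhs,jo} also proceed level by level.

Here we prove the full theorem of \cite{s} without decomposing into levels. To see the idea, take a large number $\kappa$ and solve the ODE
\[
\rho'(t)=\kappa h(\rho(t)),\qquad \rho(0)>3|u_0|_{L^\infty}.
\]
Osgood's condition says that $\rho$ is finite for all time. We use it as a barrier. As long as $|u|\le\rho$, the reaction term contributes at most
\[
\int_0^t h(\rho(s))\,ds\le\kappa^{-1}\rho(t)
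\]
to the mild solution. By \eqref{eq:intro-growth}, the same integral controls the noise coefficient:
\[
\left(\int_0^t|\sigma(u(s))|_{L^\infty}^{1/\gamma}ds\right)^{\gamma}
\le\rho(t)^{1-\gamma}\left(\int_0^t h(\rho(s))\,ds\right)^\gamma\le\kappa^{-\gamma}\rho(t).
\]
The condition $\gamma<\frac{1-\eta}2$ is what H\"older's inequality needs in order to bound the stochastic convolution by the left-hand side. Lemma \ref{lem:moment} gives such a bound relative to \emph{any} increasing weight, with a constant that does not depend on the weight. Hence both integrals are small compared with $\rho$, and the chance of touching the barrier before a fixed time tends to zero as $\kappa\to\infty$.

Several ingredients are borrowed. A weight built from the Osgood ODE was used by Salins \cite{s-unbdd} for additive noise on $\R^d$, in a pathwise argument with convex $h$. Lemma \ref{lem:moment} is an inequality in the style of H\'ajek and R\'enyi \cite{hr}, proved by the factorization method of Da Prato, Kwapie\'n, and Zabczyk \cite{dpkz}. The variance bound \eqref{eq:variance} is Cerrai's \cite{c}, and we derive it as in \cite{s}. The use of an $L^p$ to $L^\infty$ bound in place of a Sobolev embedding can be found in \cite{eh,cfhs}. The contribution of this note is to combine an accelerated ODE barrier with an estimate that is uniform in the weight.

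Section \ref{S:assum} states the theorem, and Section \ref{S:compare} compares the proof with its predecessors. Section \ref{S:barrier} defines the barrier, and Section \ref{S:proof} proves non-explosion. The appendices prove the moment estimate and the standard local theory, so no result of \cite{s} is assumed.

\section{Assumptions and the main result}\label{S:assum}

We write $|\cdot|_{L^p}$ for the norm of $L^p(D)$, and $C_b(D)$ for the bounded continuous functions on $D$ with the norm $|\cdot|_{L^\infty}$. The word ``increasing'' is meant in the weak sense.

\begin{assumption}\label{A:operator}
The operator $\A g=\sum_{i,j}\partial_j(a_{ij}\partial_i g)$ has symmetric, uniformly elliptic, $C^2$ coefficients. The bounded open set $D$ is regular enough that $L^2(D)$ has an orthonormal basis of Dirichlet eigenfunctions $e_k\in C_b(D)$, with $\A e_k=-\alpha_ke_k$ and $\alpha_k>0$.
\end{assumption}

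The semigroup $S(t)$ generated by $\A$ has the kernel
\[
K(t,x,y)=\sum_k e^{-\alpha_kt}e_k(x)e_k(y).
\]
By the maximum principle, $K\ge0$ and $\int_DK(t,x,y)\,dy\le1$. In particular, $S(t)$ is a contraction on $L^\infty$.

\begin{assumption}\label{A:noise}
The noise is $w(t,x)=\sum_j\lambda_je_j(x)\beta_j(t)$, where $\lambda_j\ge0$ and the $\beta_j$ are independent Brownian motions for a filtration satisfying the usual conditions. For some $\theta>0$ and $q\in[2,+\infty]$,
\[
\sum_k\alpha_k^{-\theta}|e_k|_{L^\infty}^2<+\infty,\qquad
\sum_j\lambda_j^q|e_j|_{L^\infty}^2<+\infty,\qquad
\eta:=\theta\Big(1-\frac2q\Big)<1.
\]
If $q=+\infty$, the second condition is replaced by $\sup_j\lambda_j<+\infty$.
\end{assumption}

\begin{assumption}\label{A:coeff}
The functions $f,\sigma:\R\to\R$ are locally Lipschitz. There are $\gamma\in(0,\frac{1-\eta}2)$ and a positive increasing function $h$ on $[0,+\infty)$, with $\int_1^\infty dr/h(r)=+\infty$, such that
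\[
|f(v)|\le h(|v|)\ \text{ for all }v,\qquad
|\sigma(v)|\le|v|^{1-\gamma}h(|v|)^\gamma\ \text{ for }|v|>1.
\]
\end{assumption}

\begin{assumption}\label{A:initial}
The function $u_0$ is bounded and measurable.
\end{assumption}

These are the hypotheses of \cite{s}, except that we require neither $\theta<1$ nor a Sobolev embedding on $D$.

For a bounded predictable random field $\Phi$, the stochastic convolution is
\[
Z^\Phi(t,x)=\sum_j\lambda_j\int_0^t\big(S(t-s)(\Phi(s)e_j)\big)(x)\,d\beta_j(s).
\]
We always use the version with continuous paths in $C_b(D)$ provided by Lemma \ref{lem:moment}. If $\Phi=\Psi$ up to a stopping time $\tau$, then $Z^\Phi=Z^\Psi$ on $[0,\tau]$ almost surely. For fixed $(t,x)$ this is the locality of the It\^o integral on the event $\{t\le\tau\}$, and continuity extends it to all $(t,x)$ at once.

\begin{definition}
A \emph{local mild solution} is an adapted random field $u$, defined for $t<T_\infty$, such that $t\mapsto u(t)-S(t)u_0$ is continuous in $C_b(D)$ and
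\begin{equation}\label{eq:mild}
u(t)=S(t)u_0+\int_0^tS(t-s)f(u(s))\,ds+Z^{\sigma(u)}(t)
\end{equation}
up to time $T_n:=\inf\{t:|u(t)|_{L^\infty}\ge n\}$, for every integer $n>|u_0|_{L^\infty}$. Here $T_\infty=\sup_nT_n$, and the integrands are set to zero after $T_n$. The solution is \emph{global} if $T_\infty=+\infty$ almost surely.
\end{definition}

Continuity is no restriction, because both integrals have continuous versions when their integrands are bounded.

\begin{theorem}[Salins \cite{s}]\label{thm:main}
If Assumptions \ref{A:operator}--\ref{A:initial} hold, then \eqref{eq:SPDE} has exactly one local mild solution, and this solution is global.
\end{theorem}

\section{Comparison with earlier proofs}\label{S:compare}

The argument of \cite{s} restarts the equation at infinitely many stopping times. It estimates the probability that the $n$th passage takes less time than
\[
a_n=\min\left\{\frac{3^{n-1}}{h(3^n)},\frac1n\right\},
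\]
applies the Borel--Cantelli lemma, and concludes from $\sum a_n=+\infty$. Its moment estimate goes through fractional Sobolev spaces. None of these steps occurs below.

Chen, Foondun, Huang, and Salins \cite{cfhs} combine stopping times with exponential tail estimates on $\R^d$. They assume that $h(r)/r$ is increasing, and they reach the exponent $\frac{1-\eta}2$ up to a logarithm, which we do not attempt. Joseph and Ovhal \cite{jo} give a simpler treatment of space-time white noise on an interval. They consider nonnegative solutions, impose further conditions on the coefficients, and estimate passage times between dyadic levels.

The barrier needs nothing from $h$ beyond Assumption \ref{A:coeff}, and this matters for the theorem as stated. In the arXiv text of \cite{s}, the divergence of $\sum a_n$ is deduced from Cauchy's condensation test. That is valid when $h(r)/r$ is increasing, but the series can converge otherwise.

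\begin{example}
Put $n_k=2^k$. Let $h=3$ on $[0,3]$, and let $h=3^{n_k}$ on $(3^{n_{k-1}},3^{n_k}]$ for $k\ge1$. Each of these intervals contributes at least $2/3$ to $\int dr/h(r)$, so the integral diverges. For $n_{k-1}<n\le n_k$, bounding the minimum by the geometric mean gives $a_n\le2^{-(k-1)/2}\,3^{(n-n_k)/2}$. Thus $\sum a_n<+\infty$. The strictly increasing function $h(r)+r\le2h(r)$ has the same two properties.
\end{example}

The proof below covers such functions with no extra work.

\section{The barrier -- local existence and uniqueness}\label{S:barrier}

For an integer $n>|u_0|_{L^\infty}$, let $f_n$ and $\sigma_n$ agree with $f$ and $\sigma$ on $[-n,n]$ and be constant on $(-\infty,-n]$ and on $[n,+\infty)$. These functions are bounded and Lipschitz. The next lemma is standard (compare \cite{c}), and a proof is included in Appendix \ref{S:local}.

\begin{lemma}\label{lem:local}
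Equation \eqref{eq:mild} with coefficients $f_n,\sigma_n$ has a solution $u_n$ for all $t\ge0$, with $u_n(t)-S(t)u_0$ continuous in $C_b(D)$. Equation \eqref{eq:SPDE} has a unique local mild solution $u$. Moreover, $T_n=\inf\{t:|u_n(t)|_{L^\infty}\ge n\}$ and $u=u_n$ up to time $T_n$.
\end{lemma}

Fix $r_0>\max\{1,3|u_0|_{L^\infty}\}$ so large that $r_0^{1-\gamma}h(r_0)^\gamma\ge\max_{|v|\le1}|\sigma(v)|$. Since $h$ is increasing,
\begin{equation}\label{eq:growth}
|f(v)|\le h(r)\quad\text{and}\quad|\sigma(v)|\le r^{1-\gamma}h(r)^\gamma
\qquad\text{if }r\ge r_0\text{ and }|v|\le r.
\end{equation}
By Osgood's condition, $H(r)=\int_{r_0}^rdv/h(v)$ is an increasing bijection from $[r_0,+\infty)$ onto $[0,+\infty)$.

\begin{definition}
The \emph{barrier} with speed $\kappa>0$ is $\rho(t)=H^{-1}(\kappa t)$, $t\ge0$.
\end{definition}

The barrier is finite, continuous, and increasing, with $\rho(0)=r_0$. The substitution $s=H(r)/\kappa$ gives
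\begin{equation}\label{eq:barrier}
\int_0^th(\rho(s))\,ds=\frac{\rho(t)-r_0}{\kappa}\le\frac{\rho(t)}\kappa.
\end{equation}

\section{Proof of the main result}\label{S:proof}

Fix exponents
\begin{equation}\label{eq:exponents}
0<\alpha<\frac{1-\eta}2-\gamma,\qquad p>\frac{1+\theta}\alpha.
\end{equation}
Note that $p>2$. The following estimate is proved in Appendix \ref{S:moments}.

\begin{lemma}\label{lem:moment}
Let $T>0$. For every bounded predictable $\Phi$, the field $Z^\Phi$ has a version with continuous paths in $C_b(D)$. For every increasing function $\rho:[0,T]\to(0,+\infty)$,
\begin{equation}\label{eq:moment}
\E\sup_{t\le T}\frac{|Z^\Phi(t)|_{L^\infty}^p}{\rho(t)^p}
\le C\sup_{t\le T}\frac1{\rho(t)^p}\,\E\left(\int_0^t|\Phi(s)|_{L^\infty}^{1/\gamma}ds\right)^{\gamma p},
\end{equation}
where $C$ depends on neither $\Phi$ nor $\rho$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
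By Lemma \ref{lem:local}, it remains to show that $T_\infty=+\infty$. Fix $T>0$ and $\kappa\ge3$. Let $\rho$ be the barrier with speed $\kappa$, choose $n>\rho(T)$, and define the stopping time
\[
\tau=\inf\{t\in[0,T]:|u_n(t)|_{L^\infty}\ge\rho(t)\},\qquad\inf\emptyset=+\infty.
\]
The function $t\mapsto|u_n(t)|_{L^\infty}$ is continuous for $t>0$, and its upper limit at $0$ is at most $|u_0|_{L^\infty}<\rho(0)$. Therefore $|u_n(s)|_{L^\infty}\le\rho(s)<n$ for $s\le\tau\wedge T$, and the cutoffs are inactive at these times.

Set $\Phi(s)=\sigma_n(u_n(s))\mathbf 1_{\{s\le\tau\wedge T\}}$. By \eqref{eq:growth} and \eqref{eq:barrier}, for $t\le T$,
\begin{equation}\label{eq:Phi}
\int_0^t|\Phi(s)|_{L^\infty}^{1/\gamma}ds
\le\rho(t)^{\frac1\gamma-1}\int_0^th(\rho(s))\,ds\le\frac{\rho(t)^{1/\gamma}}\kappa.
\end{equation}
On the event $\{\tau\le T\}$, evaluate the mild equation at time $\tau$. Since $S(t)$ is a contraction on $L^\infty$, \eqref{eq:growth} and \eqref{eq:barrier} give
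\[
\rho(\tau)\le|u_0|_{L^\infty}+\int_0^\tau h(\rho(s))\,ds+|Z^\Phi(\tau)|_{L^\infty}
\le\frac23\rho(\tau)+|Z^\Phi(\tau)|_{L^\infty}.
\]
Chebyshev's inequality, Lemma \ref{lem:moment}, and \eqref{eq:Phi} now yield
\[
\Pro(\tau\le T)\le\Pro\left(\sup_{t\le T}\frac{|Z^\Phi(t)|_{L^\infty}}{\rho(t)}\ge\frac13\right)\le3^pC\kappa^{-\gamma p}.
\]
If $\tau>T$, then $T_n\ge T$. Hence $\Pro(T_\infty<T)\le3^pC\kappa^{-\gamma p}$, and $C$ does not depend on $\kappa$. Let $\kappa\to\infty$ and then $T\to\infty$.
\end{proof}

\appendix

\section{Weighted moments of the stochastic integral}\label{S:moments}

The constants $C$ in this section may depend on $T$, $D$, $\A$, the noise, and the exponents, but never on $\Phi$ or $\rho$.

\begin{lemma}\label{lem:kernel}
For $\phi\in L^2(D)$, the map $t\mapsto S(t)\phi$ is continuous from $(0,+\infty)$ to $C_b(D)$. For $t>0$ and $x\in D$,
\begin{align}
|S(t)\phi|_{L^\infty}&\le Ct^{-\theta/p}|\phi|_{L^p},\label{eq:smoothing}\\
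\sum_j\lambda_j^2\big(S(t)(\phi e_j)\big)(x)^2&\le Ct^{-\eta}|\phi|_{L^\infty}^2.\label{eq:variance}
\end{align}
\end{lemma}

\begin{proof}
Because $e^{-2z}\le Cz^{-\theta}$ for $z>0$, Assumption \ref{A:noise} implies
\[
\int_DK(t,x,y)^2dy\le\sum_ke^{-2\alpha_kt}|e_k|_{L^\infty}^2\le Ct^{-\theta}.
\]
By Cauchy--Schwarz, the eigenfunction expansion of $S(t)\phi$ therefore converges uniformly on $[\varepsilon,+\infty)\times D$ for each $\varepsilon>0$. This proves continuity. Jensen's inequality and Cauchy--Schwarz give \eqref{eq:smoothing}:
\[
|S(t)\phi(x)|^p\le\left(\int_DK(t,x,y)|\phi(y)|^{p/2}dy\right)^2\le Ct^{-\theta}|\phi|_{L^p}^p.
\]
The numbers $b_j=(S(t)(\phi e_j))(x)$ are the Fourier coefficients of $K(t,x,\cdot)\phi$, so $\sum b_j^2\le Ct^{-\theta}|\phi|_{L^\infty}^2$. This is enough for \eqref{eq:variance} if $q=+\infty$. Otherwise, use also $|b_j|\le|\phi|_{L^\infty}|e_j|_{L^\infty}$ and H\"older's inequality
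\[
\sum_j\lambda_j^2b_j^2\le\Big(\sum_j\lambda_j^qb_j^2\Big)^{2/q}\Big(\sum_jb_j^2\Big)^{1-2/q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
Take a jointly measurable version of
\[
Y(t,x)=\sum_j\lambda_j\int_0^t(t-s)^{-\alpha}\big(S(t-s)(\Phi(s)e_j)\big)(x)\,d\beta_j(s).
\]
Apply the Burkholder--Davis--Gundy inequality and \eqref{eq:variance}, and then H\"older's inequality with exponents $\frac1{1-2\gamma}$ and $\frac1{2\gamma}$. For $t\le T$,
\begin{align}
\E|Y(t,x)|^p&\le C\,\E\left(\int_0^t(t-s)^{-2\alpha-\eta}|\Phi(s)|_{L^\infty}^2ds\right)^{p/2}\nonumber\\
&\le C\,\E\left(\int_0^t|\Phi(s)|_{L^\infty}^{1/\gamma}ds\right)^{\gamma p}.\label{eq:Y}
\end{align}
The last step is allowed because $\frac{2\alpha+\eta}{1-2\gamma}<1$ by \eqref{eq:exponents}.

The semigroup property and the identity $\int_r^t(t-s)^{\alpha-1}(s-r)^{-\alpha}ds=\pi/\sin(\pi\alpha)$ give the factorization formula
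\begin{equation}\label{eq:factor}
Z^\Phi(t)=\frac{\sin(\pi\alpha)}\pi\int_0^t(t-s)^{\alpha-1}S(t-s)Y(s)\,ds,
\end{equation}
almost surely at each $(t,x)$. Here we used the stochastic Fubini theorem \cite[Theorem 4.33]{dpz}: integration against a finite measure commutes with It\^o integration if the $L^2(\Omega)$ norms of the It\^o integrals are integrable for that measure. In our case the measure is $(t-s)^{\alpha-1}K(t-s,x,y)\,dy\,ds$, and the norms are bounded by \eqref{eq:Y}.

Take the right-hand side of \eqref{eq:factor} as the version of $Z^\Phi$. Since $p\alpha>1+\theta$, the function $s^{\alpha-1-\theta/p}$ belongs to $L^{p/(p-1)}(0,T)$. By \eqref{eq:smoothing} and H\"older's inequality,
\begin{equation}\label{eq:pathwise}
|Z^\Phi(t)|_{L^\infty}^p\le C\int_0^t|Y(s)|_{L^p}^p\,ds.
\end{equation}
By \eqref{eq:Y}, $Y\in L^p((0,T)\times D)$ almost surely. Extend $Y$ by zero to other times. The same bound, applied to the difference of two time translates of $Y$, shows that $t\mapsto Z^\Phi(t)\in C_b(D)$ is continuous, because translation is continuous in $L^p$.

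Finally, divide \eqref{eq:pathwise} by $\rho(t)^p$. As $\rho(s)\le\rho(t)$ for $s\le t$,
\[
\sup_{t\le T}\frac{|Z^\Phi(t)|_{L^\infty}^p}{\rho(t)^p}\le C\int_0^T\!\!\int_D\frac{|Y(s,x)|^p}{\rho(s)^p}\,dx\,ds.
\]
Taking expectations and inserting \eqref{eq:Y} proves \eqref{eq:moment}, since $D$ is bounded.
\end{proof}

\section{The cutoff equations}\label{S:local}

\begin{proof}[Proof of Lemma \ref{lem:local}]
This is the usual contraction argument in an exponentially weighted norm, a device due to Bielecki. Fix $n$ and $T$, and let $L$ be a Lipschitz constant for $f_n$ and $\sigma_n$. For $\mu>0$, put
\[
\|v\|^p=\E\sup_{t\le T}e^{-\mu pt}|v(t)|_{L^\infty}^p.
\]
The adapted fields $v$ for which $\|v\|<+\infty$ and $v(t)-S(t)u_0$ is continuous in $C_b(D)$ form a complete metric space. Let $\Gamma v$ be the right-hand side of \eqref{eq:mild}, with $f_n(v)$ and $\sigma_n(v)$ as integrands. The map $\Gamma$ preserves this space. For the stochastic integral this is Lemma \ref{lem:moment}. The Lebesgue integral is bounded, and it is continuous by the argument following \eqref{eq:pathwise} with $\alpha$ replaced by $1$.

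If $M=\sup_{s\le T}e^{-\mu s}|v(s)-v'(s)|_{L^\infty}$, then
\[
\left(\int_0^t|v(s)-v'(s)|_{L^\infty}^{1/a}ds\right)^a\le\mu^{-a}e^{\mu t}M
\qquad\text{for }a\in\{1,\gamma\}.
\]
Lemma \ref{lem:moment} with $\rho(t)=e^{\mu t}$ therefore gives, for large $\mu$,
\[
\|\Gamma v-\Gamma v'\|\le L\big(\mu^{-1}+C^{1/p}\mu^{-\gamma}\big)\|v-v'\|\le\tfrac12\|v-v'\|.
\]
So $\Gamma$ has a unique fixed point. Since $T$ is arbitrary, this defines $u_n$ for all times.

Suppose that a bounded adapted field $v$ solves the $n$th cutoff equation only up to a stopping time $\tau$. The same estimate, with all integrands multiplied by $\mathbf 1_{[0,\tau]}$, gives
\[
\|(v-u_n)\mathbf 1_{[0,\tau]}\|\le\tfrac12\|(v-u_n)\mathbf 1_{[0,\tau]}\|<+\infty.
\]
Hence $v=u_n$ up to time $\tau$.

Now define $T_n=\inf\{t:|u_n(t)|_{L^\infty}\ge n\}$. Up to time $T_n$, the field $u_n$ also solves every cutoff equation with index $m>n$, so $u_m=u_n$ there. Setting $u=u_n$ up to time $T_n$ thus defines a local mild solution. Any local mild solution solves the $n$th cutoff equation until its norm reaches $n$, so it equals $u_n$ until then. This proves uniqueness.
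\end{proof}

\end{document}
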